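\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cat}{\operatorname{cat}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\Baut}{B\!\operatorname{aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\St}{\mathcal{P}^1}

\begin{document}

\title{Classifying spaces for fibrations have infinite category}
\author{Claude}
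\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the classifying space $\Baut X$ for fibrations with fibre $X$ has infinite Lusternik--Schnirelmann category for every simply connected finite complex $X$ with non-zero reduced rational homology.
This includes all simply connected closed manifolds of positive dimension, and was previously known for special classes of fibres by rational methods.
We work instead at large primes.
By varying the attaching map of a top cell in families, and detecting the result with a functional Steenrod operation, we show that the category of the $p$-localised universal cover of $\Baut X$ grows at least linearly in $p$.

As an application, we show that this universal cover has non-zero homology in infinitely many degrees.
We also obtain infinite category for a large class of fibres with arbitrary fundamental group.
\end{abstract}

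{\small
\tableofcontents
}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
Fibrations with a prescribed fibre $X$ are classified by a single space $\Baut X$, the delooping of the monoid of self homotopy equivalences of $X$ \cite{stasheff,may_classifying}.
An invariant of this space is a statement about all families of copies of $X$ at once.
Its cohomology is the ring of characteristic classes, and its Lusternik--Schnirelmann category measures how far such families can be from trivial.
If $\cat \Baut X\leq c$, then every fibration with fibre $X$, over any CW complex, becomes trivial on the members of some cover by $c+1$ open sets.

For principal bundles under a non-trivial compact connected Lie group there is no bound of this kind, because there are characteristic classes that are not nilpotent.
The same is true of spherical fibrations, which have Stiefel--Whitney and Wu classes \cite{milnor}.
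A general finite complex has no evident symmetries, and one may ask whether its homotopy symmetries are nevertheless always plentiful enough to make the category infinite.

This question has been studied by means of rational homotopy theory, where the universal cover $\Baut_1X$ of the classifying space is modelled by a Lie algebra of derivations \cite{sullivan}.
Gatsinzi proved that the category is infinite when $X$ is a wedge of spheres, and when $X$ is a finite complex with non-zero, finite-dimensional rational homotopy \cite{gatsinzi1}.
He treated further classes of fibres in later work; see \cite{gatsinzi2} and the references in \cite{lupton_smith}.
In the other direction, Lupton and Smith showed that certain products of odd spheres occur rationally as $\Baut_1X$ if $X$ is allowed to be an infinite complex \cite{lupton_smith}.
These results leave open the case of a general finite fibre, to our knowledge even for simply connected closed manifolds.
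When $X$ has infinite-dimensional rational homotopy, too little is known about the homology of the derivation Lie algebra.

In this article, we settle the question for every simply connected finite complex with non-zero reduced rational homology: both $\Baut X$ and $\Baut_1X$ have infinite category (Theorem \ref{thm:main}).
More precisely, if $n$ is the top degree of the rational homology of $X$, then
\[
\cat\big((\Baut_1X)_{(p)}\big)+1\;\geq\;\frac{2p}{n+2}
\]
for all but finitely many primes $p$.
No formality, duality or growth hypothesis is made on $X$.

The proof uses torsion in place of rational information.
Altering a map on a top cell is a classical device \cite{barcus_barratt}, and we use it to build a family of copies of $X$ over a product of $p-1$ Moore spaces.
In each factor, the attaching map of the cell is perturbed by the class $\alpha_1$ on a sphere in $X$.
The family is detected by a characteristic class made from the reduced power $\St$, in the spirit of Wu classes and of Steenrod's functional operations \cite{steenrod}.
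Either this class or its Bockstein has non-zero $(p-1)$-st power (Lemma \ref{lem:computation}), whereas both vanish on suitable open sets over which the family is trivial (Lemma \ref{lem:vanishing}).
The main difficulty is that $X$ may have no spherical homology above degree two, as happens for most simply connected $4$-manifolds.
We overcome it by applying $\St$ to a relation among classes of degree two, rather than to a cohomology class of $X$.

As applications, we show that $\Baut_1X$ has non-zero homology in infinitely many degrees, and that fibrations needing arbitrarily many trivialising open sets exist over finite complexes (Corollary \ref{cor:consequences}).
The method also applies to fibres with arbitrary fundamental group, given a spherical homology class of intermediate degree (Theorem \ref{thm:pi1}).

\paragraph*{Organisation.}
Section \ref{S:marked} constructs the characteristic class, proves that it vanishes locally, and deduces a bound on its powers in terms of trivialising covers.
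Section \ref{S:families} constructs the families and computes their classes.
In Section \ref{S:category} we show that the construction is available for all but a few classical fibres, and prove the main results.

\paragraph*{Remark.}
Two related questions are not settled here.
Our classes are torsion, so we do not prove that the \emph{rational} category of $\Baut_1X$ is infinite, which is the stronger conclusion that rational methods give when they apply.
Our argument also lets $p$ tend to infinity, so it does not cover fibres whose reduced rational homology is zero.

\paragraph*{Notation and conventions.}
We collect here the standard facts that we use.
\begin{itemize}
\item Spaces have the homotopy type of CW complexes. Maps are replaced by fibrations when we speak of fibres, and by cofibrations when we speak of relative groups.

\item Cohomology has coefficients in $\F_p$, for an odd prime $p$, unless others are shown. We write $\beta$ for the Bockstein and $\St$ for the first reduced power. For $r\geq3$, the class $\alpha_1\in\pi_{r+2p-3}(S^r)$ has order $p$, and $\St$ is non-zero on the $r$-dimensional class of its mapping cone \cite{toda}.

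\item The category $\cat Z$ is the least $c$ such that $Z$ is covered by $c+1$ open sets, each null-homotopic in $Z$. A connected covering space of $Z$ has category at most $\cat Z$, and a simply connected $n$-dimensional complex has category at most $n/2$. A class that vanishes on each member of a cover by $N$ open sets has zero $N$-th power. For these facts see \cite{clot}. If $Z$ is simply connected then $\cat Z_\Q\leq\cat Z_{(p)}\leq\cat Z$ \cite{toomer}.

\item The identity component of $\aut X$ is $\aut_1X$. A fibration with fibre $X$ over a simply connected base is classified by a map to $\Baut_1X$. If $X$ is a simply connected finite complex, fibrewise localisation \cite{may_fibrewise} induces an equivalence $(\Baut_1X)_{(p)}\simeq\Baut_1(X_{(p)})$. This follows from the corresponding statement for function spaces \cite[Theorem II.3.11]{hmr}.
\end{itemize}

\section{Marked fibrations}
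\label{S:marked}
In this section we attach a characteristic class to a fibration equipped with a little cohomological data.
We first study the class over a base on which the fibration is trivial, and then pass to bases covered by several such sets.

Throughout this section and the next, we fix integers $n\geq2$, $b\geq0$ and $r$, and a prime $p$, with
\[
3\leq r\leq n+1\qquad\text{and}\qquad p>n\,.
\]
We put
\[
R=\Z_{(p)}\,,\qquad K=K(R^b,2)\,,\qquad d=r+2p-2-n\,.
\]
Then $H^*(K)$ is a polynomial ring on $b$ generators of degree two, and $d\geq n+3$.

\subsection{Local theory}
A map $x\colon E\to K$ has a long exact sequence of $H^*(K)$-modules
\begin{equation}
\label{eqn:les}
\dotsb\longrightarrow H^{j-1}(E)\xrightarrow{\;\delta\;}H^j(K,E)\xrightarrow{\;\rho\;}H^j(K)\xrightarrow{\;x^*\;}H^j(E)\longrightarrow\dotsb
\end{equation}
whose maps commute with $\St$.
By a map \emph{over $K$} we mean a map together with a homotopy making the triangle to $K$ commute.
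The sequence \eqref{eqn:les} is natural for such maps.

\begin{definition}
A map $x\colon E\to K$ is \emph{short} if $x^*$ vanishes on $H^j(K)$ for all $j>n$.
\end{definition}

\begin{construction}
\label{cons:kappa}
Put $D=r+2p-1$, so that $D\geq2n+4$.
For each monomial $\mu\in H^D(K)$, fix once and for all a factorisation $\mu=\mu'\mu''$ into monomials of degree greater than $n$.
If $D$ is odd or $b=0$, there is nothing to choose.

Let $x\colon E\to K$ be short.
Then $\mu''$ has a preimage $\widetilde\mu''$ under $\rho$.
The product $\mu'\cdot\widetilde\mu''$ does not depend on this preimage, since $\mu'\cdot\delta c=\delta(x^*\mu'\cdot c)=0$ for all $c\in H^*(E)$.
The assignment $\mu\mapsto\mu'\cdot\widetilde\mu''$ therefore extends to a linear section
\[
\sigma\colon H^D(K)\longrightarrow H^D(K,E)
\]
of $\rho$, natural for maps over $K$.
As $D-1>n$, the map $\delta$ is injective on $H^{D-1}(E)$.
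We may thus define
\[
\kappa\colon H^{r+1}(K,E)\longrightarrow H^{r+2p-2}(E)
\qquad\text{by}\qquad
\delta\kappa(\iota)=\St\iota-\sigma\rho\,\St\iota\,.
\]
\end{construction}

\begin{lemma}
\label{lem:kappa}
The operation $\kappa$ is linear and is natural for maps over $K$. It satisfies $\kappa(\delta c)=\St c$ for all $c\in H^r(E)$.
\end{lemma}
\begin{proof}
Each map in the defining formula is linear and natural, and $\delta$ is injective.
The last claim follows from $\St\delta=\delta\St$ and $\rho\delta=0$.
\end{proof}

Let $\pi\colon E\to Y$ be a fibration whose fibres have no cohomology above degree $n$, and let $\mathcal H^n$ be the local system of their $n$-th cohomology groups.
The Serre spectral sequence has an edge homomorphism
\[
\textstyle\int\colon H^j(E)\longrightarrow H^{j-n}(Y;\mathcal H^n)\,.
\]
It is $H^*(Y)$-linear, compatible with pullback of fibrations, and zero on classes of degree less than $n$.
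There is a relative version for pairs of fibrations, compatible with the absolute one.

\begin{definition}
A \emph{marked fibration} consists of
\begin{itemize}
\item a fibration $\pi\colon E\to Y$ with connected fibres, whose cohomology is finite-dimensional and zero above degree $n$;
\item a short map $x\colon E\to K$; and
\item a class $\iota\in H^{r+1}(K,E)$.
\end{itemize}
Its \emph{characteristic class} is $e=\int\kappa(\iota)\in H^d(Y;\mathcal H^n)$.
\end{definition}

Marked fibrations pull back along maps of base spaces, and by Lemma \ref{lem:kappa} so do their characteristic classes.
We also write $x$ for the class in $H^2(E;R^b)$ represented by the map $x$.

\begin{remark}
If $b=0$, a marking is just a class $c\in H^r(E)$, and $e=\int\St c$.
For general $b$, the polynomial $\rho\iota$ is a relation among the components of $x$, and $\iota$ records a reason for that relation to hold.
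\end{remark}

\begin{definition}
A \emph{$p$-trivialisation} of a fibration $E\to V$, with values in a space $F$, is a map $t\colon E\to F$ whose restriction to each fibre is an isomorphism on $R$-homology.
\end{definition}

A trivialisation of a fibration gives a $p$-trivialisation. So does a trivialisation of its fibrewise $p$-localisation, when the fibres are simply connected.

\begin{lemma}
\label{lem:vanishing}
Let $\pi\colon E\to V$ be a marked fibration over a path-connected base, and let $t\colon E\to F$ be a $p$-trivialisation.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $H^1(F;R)=0$, then $x=t^*x_F+\pi^*u$ for some $x_F\in H^2(F;R^b)$ and $u\in H^2(V;R^b)$.
\item If $x=t^*x_F$ for some $x_F\in H^2(F;R^b)$, then $e=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), choose $x_F$ so that $x-t^*x_F$ vanishes on one fibre.
The fibres are connected and have zero first $R$-cohomology, so by the Serre spectral sequence this difference is pulled back from $V$.

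For (ii), choose a homotopy making $t$ a map over $K$.
The map $x_F$ is short, because $H^*(F)$ vanishes above degree $n$.
Since $t^*$ is injective and $x^*\rho\iota=0$, we have $x_F^*\rho\iota=0$.
Hence there is a class $\iota_F\in H^{r+1}(K,F)$ with $\rho\iota_F=\rho\iota$, and
\[
\iota=t^*\iota_F+\delta c
\]
for some $c\in H^r(E)$.
The class $\kappa(\iota_F)$ lies in $H^{r+2p-2}(F)=0$.
By Lemma \ref{lem:kappa}, it follows that $\kappa(\iota)=\St c$.

Let $y_1,\dotsc,y_k$ be a homogeneous basis of $H^*(F)$.
By the Leray--Hirsch theorem, $c=\sum_j\pi^*u_j\cdot t^*y_j$ with $u_j\in H^{r-|y_j|}(V)$.
We have $\St y_j=0$ because $2p-2>n$, so the Cartan formula gives
\[
e=\textstyle\int\St c=\sum_j\St u_j\cdot\int t^*y_j\,.
\]
If $|y_j|<n$, then $\int t^*y_j=0$.
If $|y_j|=n$, then $|u_j|=r-n\leq1$, and $\St u_j=0$ by instability.
Thus $e=0$.
\end{proof}

\subsection{Global theory}
Over a simply connected base the system $\mathcal H^n$ is constant.
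A linear form $\lambda$ on the $n$-th cohomology of the fibre then turns $e$ into an ordinary class $e_\lambda\in H^d(Y)$.

\begin{theorem}
\label{thm:nilpotence}
Let $\pi\colon E\to Y$ be a marked fibration over a simply connected finite complex, with a section $z$ such that $z^*x=0$.
Suppose that $Y$ is covered by $N$ open sets, over each of which $\pi$ has a $p$-trivialisation with values in $F$.
If $b=0$, put $\ell=0$.
If $b>0$, assume that $F$ is simply connected and that $\cat F\leq\ell$.
Then for every $\lambda$ we have
\[
e_\lambda^{\,N(\ell+1)}=0\qquad\text{and}\qquad(\beta e_\lambda)^{N(\ell+1)}=0\,.
\]
\end{theorem}
\begin{proof}
It suffices to cover $Y$ by $N(\ell+1)$ open sets on which $e_\lambda$ vanishes, since $\beta e_\lambda$ then vanishes on them too.
If $b=0$, the given cover will do, by Lemma \ref{lem:vanishing}(ii) applied to each path component.

Suppose that $b>0$, and let $U$ be a member of the cover, with $p$-trivialisation $t$.
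Pulling back a categorical cover of $F$ along $tz\colon U\to F$, we cover $U$ by $\ell+1$ open sets on which $tz$ is null-homotopic.
Let $V$ be a path component of one of these sets.
Over $V$ we have $x=t^*x_F+\pi^*u$ by Lemma \ref{lem:vanishing}(i), and so
\[
0=z^*x=(tz)^*x_F+u=u\,.
\]
By Lemma \ref{lem:vanishing}(ii), the class $e_\lambda$ vanishes on $V$.
\end{proof}

\section{Families of cell attachments}
\label{S:families}
We now construct marked fibrations whose characteristic classes have long non-zero powers.
The fibre is a finite complex with a distinguished top cell, and the base parametrises perturbations of the attaching map of that cell.
We compute the characteristic class by comparing the total space with an ordinary mapping cone.

For a based map $x\colon W\to K$, we have $\pi_{r+1}(K,W)\cong\pi_r(W)$, since $r\geq3$.
Given $s\colon S^r\to W$, we write $\overline s\in H_{r+1}(K,W;\F_p)$ for the Hurewicz image of the corresponding relative class.

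\begin{definition}
\label{def:test}
Let $W$ be a connected finite complex of dimension $n$.
A \emph{test cell} for $W$ consists of
\begin{itemize}
\item a decomposition $W\simeq W'\cup_\varphi e^n$, with $\varphi\colon S^{n-1}\to W'$ based, such that a generator of $H^n(W,W')$ has non-zero image $\omega\in H^n(W)$;
\item based maps $x\colon W\to K$ and $s\colon S^r\to W'$; and
\item a class $\iota\in H^{r+1}(K,W)$ with $\langle\iota,\overline s\rangle\neq0$.
\end{itemize}
\end{definition}

We fix a test cell for the rest of this section.

\begin{construction}
\label{cons:family}
Let $Y$ be a simply connected based finite complex, and let $g\colon Y\wedge S^{n-1}\to W'$ be a based map.
Let
\[
\nu\colon Y\times S^{n-1}\longrightarrow Y\times(S^{n-1}\vee S^{n-1})\longrightarrow S^{n-1}\vee(Y\wedge S^{n-1})
\]
be the map that pinches the sphere, then projects away from $Y$ on the first summand and collapses to the smash product on the second.
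Put $\Phi=(\varphi\vee g)\circ\nu$, so that $\Phi(y,-)=\varphi+g(y,-)$.
We define
\[
E=(Y\times W')\cup_{(\mathrm{pr}_Y,\Phi)}(Y\times D^n)\,.
\]
This is a retractive space over $Y$, with section $z$ given by the basepoint of $W'$.
Homotopy fibres commute with homotopy pushouts (\cite{mather}; for retractive spaces see \cite[Section 1.1]{braunack_mayer}).
The fibre of $E\to Y$ over $y$ is therefore $W'\cup_{\Phi(y,-)}e^n$, which over the basepoint is equivalent to $W$.

Let $Q$ be the mapping cone of $\varphi\vee g$, so that
\[
Q=W\cup_gC(Y\wedge S^{n-1})\,.
\]
The projection $Y\times W'\to W'$ and the conical extension of $\nu$ define a map of pairs
\[
h\colon(E,Y\times W')\longrightarrow(Q,W')\,,
\]
and $hz$ is constant.
For $a\in\widetilde H^j(Y)$, we write $[a]\in H^{j+n}(Q)$ for the image of $a$ under
\[
\widetilde H^j(Y)\cong\widetilde H^{j+n}(Y\wedge S^n)\cong H^{j+n}(Q,W)\longrightarrow H^{j+n}(Q)\,.
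\]
\end{construction}

\begin{lemma}
\label{lem:integral}
In Construction \ref{cons:family} we have $\int h^*[a]=\pm\,a\otimes\omega$.
\end{lemma}
\begin{proof}
Excision identifies $H^*(E,Y\times W')$ with $H^*(Y)\otimes H^n(D^n,S^{n-1})$. Let $\gamma$ generate the second factor.
The second component of $\nu$ is homotopic to the collapse map $Y\times S^{n-1}\to Y\wedge S^{n-1}$.
By naturality of coboundary maps, $h^*[a]$ is therefore the image in $H^*(E)$ of the relative class $\pm\,a\times\gamma$.
The relative integral of this class is $\pm\,a\otimes\gamma$, and $\gamma$ maps to $\omega$ in the cohomology of the fibre.
\end{proof}

\begin{construction}
\label{cons:moore}
Let $M=S^d\cup_pe^{d+1}$ be the mod $p$ Moore space.
Since $d+n-1=r+2p-3$ and $\alpha_1$ has order $p$, the class $\alpha_1$ extends to a map $\alpha\colon M\wedge S^{n-1}\to S^r$.
We take $Y$ to be the product of $p-1$ copies of $M$, and put
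\[
g_0=\sum_{i=1}^{p-1}\alpha\circ(\mathrm{pr}_i\wedge1)\colon Y\wedge S^{n-1}\longrightarrow S^r\,,\qquad g=s\circ g_0\,.
\]
The sum is formed in a suspension coordinate.
We apply Construction \ref{cons:family} to $g$.

The pair $(Q,W)$ has relative cells only in dimensions at least $d+n\geq2n+3$.
So $H^j(Q)\to H^j(W)$ is an isomorphism for $j\leq n+2$, with any coefficients.
It follows that $x$ extends to a map $Q\to K$, and that $\iota$ extends uniquely to a class $\iota_Q\in H^{r+1}(K,Q)$.
The extension of $x$ is short, since the ideal of elements of degree greater than $n$ in $H^*(K)$ is generated in degrees $n+1$ and $n+2$, where $Q$ has no cohomology.
Pulling back along $h$ makes $E\to Y$ a marked fibration with $z^*x=0$.
\end{construction}

Choose a linear form $\lambda$ on $H^n(W)$ with $\lambda(\omega)=1$.
Let $a_i\in H^d(Y)$ be the pullback of a fixed generator of $H^d(M)$ along the $i$-th projection.

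\begin{lemma}
\label{lem:computation}
For the marked fibration of Construction \ref{cons:moore}, we have $e_\lambda=v\,(a_1+\dotsb+a_{p-1})$ for some $v\in\F_p^\times$.
Whichever of $e_\lambda$ and $\beta e_\lambda$ has even degree has non-zero $(p-1)$-st power.
\end{lemma}
\begin{proof}
Let $Q_0=S^r\cup_{g_0}C(Y\wedge S^{n-1})$.
The map $s$ extends to a map $Q_0\to Q$ that is the identity on the cone.
Neither $W$ nor $S^r$ has cohomology in degrees $d+n-1$ and $d+n$, so we have isomorphisms
\[
H^d(Y)\xrightarrow{\;a\mapsto[a]\;}H^{d+n}(Q)\longrightarrow H^{d+n}(Q_0)\,.
\]
Let $\iota_0$ be the restriction of $\iota_Q$ to $H^{r+1}(K,Q_0)$. We compute $\kappa(\iota_Q)$ by computing $\kappa(\iota_0)$.

The space $Q_0$ is $2$-connected, so its map to $K$ is null-homotopic.
A null-homotopy makes $Q_0\to\ast$ a map over $K$.
We can then write
\[
\iota_0=\iota_*+\delta c\,,
\]
where $\iota_*$ is pulled back from $H^{r+1}(K,\ast)$ and $c\in H^r(Q_0)$.
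By naturality $\kappa(\iota_*)=0$, so that $\kappa(\iota_0)=\St c$.
Evaluate $\iota_0$ on the class in $\pi_{r+1}(K,Q_0)$ determined by the bottom sphere.
The term $\iota_*$ contributes zero, because $\pi_{r+1}(K)=0$.
Hence
\[
\langle c,[S^r]\rangle=\pm\langle\iota,\overline s\rangle\neq0\,.
\]

The classes $a_i$ form the basis of $H^d(Y)$ dual to the bottom spheres of the factors.
On the $i$-th of these spheres, $g_0$ restricts to $\alpha_1\colon S^d\wedge S^{n-1}\to S^r$.
Since $\St$ detects $\alpha_1$, the coefficient of $a_i$ in $\St c$ is non-zero, and it is the same for all $i$.
Thus $\kappa(\iota_Q)$ is a non-zero multiple of $[a_1+\dotsb+a_{p-1}]$.
The formula for $e_\lambda$ now follows from Lemmas \ref{lem:kappa} and \ref{lem:integral}.

Put $\varepsilon_i=a_i$ if $d$ is even and $\varepsilon_i=\beta a_i$ if $d$ is odd.
These classes have even degree and square zero, and they are pulled back from non-zero classes on distinct factors.
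By the K\"unneth theorem,
\[
(\varepsilon_1+\dotsb+\varepsilon_{p-1})^{p-1}=(p-1)!\;\varepsilon_1\dotsm\varepsilon_{p-1}\neq0\,.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:family}
Suppose that $W$ has a test cell, and let $Y$ be as in Construction \ref{cons:moore}.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $b=0$, then $\cat\Baut_1W\geq p-1$.
\item If $W$ is simply connected, there is a fibration over $Y$ with fibre $W_{(p)}$ such that every trivialising open cover has at least $2p/(n+2)$ members.
In particular,
\[
\cat\Baut_1(W_{(p)})+1\geq\frac{2p}{n+2}\,.
\]
Moreover, $\pi_d\big(\Baut_1(W_{(p)})\big)$ contains an element of order $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $E\to Y$ be the marked fibration of Construction \ref{cons:moore}.
By Lemma \ref{lem:computation}, whenever Theorem \ref{thm:nilpotence} applies to it we must have $N(\ell+1)\geq p$.

For (i), pull back a categorical cover of $\Baut_1W$ along the classifying map.
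This gives a trivialising cover of $Y$, and we apply Theorem \ref{thm:nilpotence} with $F=W$ and $\ell=0$.

For (ii), take the fibrewise $p$-localisation of $E\to Y$, with classifying map $f\colon Y\to\Baut_1(W_{(p)})$.
A trivialising cover gives $p$-trivialisations of $E$ with values in $F=W_{(p)}$.
Since $\cat F\leq\cat W\leq n/2$, we obtain $N(n/2+1)\geq p$.

Finally, restrict $f$ to the bottom sphere $S^d$ of one factor.
If this restriction were null-homotopic, then $E$ would have a $p$-trivialisation over $S^d$.
As $H^2(S^d;R^b)=0$, Lemma \ref{lem:vanishing} would give $e_\lambda|_{S^d}=0$, contrary to Lemma \ref{lem:computation}.
The restriction is therefore essential. It extends over $M$, so it has order $p$.
\end{proof}

\section{The category of classifying spaces}
\label{S:category}
It remains to find test cells.
We show that a simply connected fibre acquires one after inverting finitely many primes, unless it is rationally a sphere or a complex projective space.
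For those two families the rational classifying space is well known.
We then turn to fibres with arbitrary fundamental group.

\subsection{Simply connected fibres}
Let $X$ be a simply connected finite complex with non-zero reduced rational homology.
Let $n$ be the top degree of this homology, and let $b$ be the second Betti number of $X$.
Since $X$ is not rationally a $K(\Q^b,2)$, there is a least integer $r\geq3$ with $\pi_r(X)\otimes\Q\neq0$.
We call $X$ \emph{exceptional} if it has the rational homotopy type of a sphere or of a complex projective space.

\begin{lemma}
\label{lem:existence}
We have $r\leq n+1$.
If $X$ is not exceptional, there is a simply connected finite complex $W$ of dimension $n$ such that, for all but finitely many primes $p$, we have $W_{(p)}\simeq X_{(p)}$ and $W$ has a test cell with parameters $n$, $b$, $r$ and $p$.
\end{lemma}
\begin{proof}
Homology is rational in this proof unless other coefficients are shown.

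We first recall the construction of a rational cell model $W\to X$.
Start with $W^{(1)}=\ast$, and suppose that $W^{(j)}\to X$ is an isomorphism on homology in degrees at most $j$.
The rational Hurewicz theorem gives
\[
\pi_{j+1}(X,W^{(j)})\otimes\Q\cong H_{j+1}(X,W^{(j)})\cong H_{j+1}(X)\,.
\]
We may therefore attach $(j+1)$-cells representing non-zero multiples of any prescribed basis of $H_{j+1}(X)$.
Their boundaries vanish rationally, and hence vanish in the torsion-free group $H_j(W^{(j)};\Z)$.
The result is a simply connected $n$-dimensional finite complex $W$ with zero cellular differential, and a rational equivalence $W\to X$.
This map is a $p$-local equivalence for almost all $p$.
If $W'$ is obtained by deleting one $n$-cell, then the class $\omega$ of Definition \ref{def:test} is non-zero for every $p$.
We can arrange that $H_n(W')$ is any prescribed hyperplane in $H_n(X)$.

Let $P=(\CP^\infty)^b$, and let $x\colon W\to P$ be an isomorphism on $\pi_2$.
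By the rational Hurewicz theorem,
\begin{equation}
\label{eqn:hurewicz}
H_j(P,W)=0\quad\text{for }j\leq r\,,\qquad H_{r+1}(P,W)\cong\pi_r(W)\otimes\Q\,.
\end{equation}
If $r\geq n+2$, this forces $H_{n+1}(P)=H_{n+2}(P)=0$ and $H_n(P)\cong H_n(W)\neq0$, which is impossible.
So $r\leq n+1$.

Suppose that we have found $W'$ and a class $s\in\pi_r(W')$ with non-zero image in $\pi_r(W)\otimes\Q$.
By \eqref{eqn:hurewicz}, the class $s$ determines an element of infinite order in the finitely generated group $H_{r+1}(P,W;\Z)$.
Its reduction mod $p$ is non-zero for almost all $p$.
The localisation $P\to K$ is an isomorphism on mod $p$ homology, so a class $\iota$ as in Definition \ref{def:test} exists for these primes.
It remains to find $W'$ and $s$, and there are three cases.

\begin{enumerate}[label=(\arabic*)]
\item Suppose that $r\leq n-1$. Then $\pi_r(W')\to\pi_r(W)$ is surjective for any choice of $W'$.

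\item Suppose that $r=n$, so that $n\geq3$ and $\pi_n(W,W')\cong H_n(W,W';\Z)\cong\Z$.
A class in $\pi_n(W)$ comes from $W'$ precisely when its Hurewicz image lies in $H_n(W')$.
We can therefore choose $W'$ and $s$ unless the Hurewicz map $\pi_n(X)\otimes\Q\to H_n(X)$ is injective with one-dimensional target.
In that event the Hurewicz map is an isomorphism.
By \eqref{eqn:hurewicz}, it is the middle map of an exact sequence
\[
0\longrightarrow H_{n+1}(P)\longrightarrow\pi_n(W)\otimes\Q\longrightarrow H_n(W)\longrightarrow H_n(P)\longrightarrow0\,.
\]
Then $H_n(P)=H_{n+1}(P)=0$, so $b=0$.
Thus $X$ is rationally $(n-1)$-connected with one-dimensional $H_n$, and so is exceptional.

\item Suppose that $r=n+1$.
By \eqref{eqn:hurewicz}, a cellular approximation of $x$ is a rational equivalence from $W$ to the $n$-skeleton $P^{(n)}$.
Hence $n=2k$ and $b\geq1$, and we may replace $W$ by $P^{(n)}$ and $x$ by the inclusion.
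If $b=1$ then $X$ is exceptional.
If $b\geq2$, we obtain $W'$ by deleting the top cell of the first coordinate copy of $\CP^k$, and we let $s$ be the Hopf map from $S^{2k+1}$ to the second coordinate copy.
The image of $s$ in $H_{n+2}(P,P^{(n)})\cong H_{n+2}(P)$ is, up to sign, the fundamental class of a coordinate $\CP^{k+1}$, and so is non-zero.\qedhere
\end{enumerate}
\end{proof}

We can now prove our main result.

\begin{theorem}
\label{thm:main}
Let $X$ be a simply connected finite complex with non-zero reduced rational homology, and let $n$ be the top degree of this homology.
Then
\[
\cat\big((\Baut_1X)_{(p)}\big)+1\geq\frac{2p}{n+2}
\]
for all but finitely many primes $p$.
Consequently, $\cat\Baut_1X=\cat\Baut X=\infty$.
\end{theorem}
\begin{proof}
If $X$ is not exceptional, take $W$ as in Lemma \ref{lem:existence}.
For almost all $p$ we have $(\Baut_1X)_{(p)}\simeq\Baut_1(W_{(p)})$, and the inequality is Theorem \ref{thm:family}(ii).

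If $X$ is exceptional, Sullivan's model \cite[Section 11]{sullivan} identifies the rationalisation of $\Baut_1X$.
It is $K(\Q,n+1)$ for an odd sphere $S^n$, it is $K(\Q,2n)$ for an even sphere $S^n$, and it is $\prod_{i=2}^{k+1}K(\Q,2i)$ for $\CP^k$.
In each case the rational cohomology contains a polynomial generator, so every localisation has infinite category.
These fibres are among those treated in \cite{gatsinzi1}.

The last assertion follows by letting $p$ tend to infinity in
\[
\cat\Baut X\geq\cat\Baut_1X\geq\cat\big((\Baut_1X)_{(p)}\big)\,.\qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:consequences}
Let $X$ be as in Theorem \ref{thm:main}, for instance a simply connected closed manifold of positive dimension.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The integral homology of $\Baut_1X$ is non-zero in infinitely many degrees. In particular, neither $\Baut_1X$ nor $\Baut X$ is homotopy equivalent to a finite-dimensional complex.
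\item For every $N$ there is a fibration with fibre $X$ over a finite complex that has no trivialising cover by $N$ open sets.
\item If $X$ is not exceptional, then $\pi_{2p-3+r-n}(\aut_1X)$ contains an element of order $p$ for all but finitely many primes $p$.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $B=\Baut_1X$.
A simply connected space with bounded integral homology is equivalent to a finite-dimensional complex, and so has finite category.
This proves (i).

For (ii), suppose first that $X$ is not exceptional, and take $p$ large.
Theorem \ref{thm:family}(ii) gives a map $f\colon Y\to B_{(p)}$.
The reduced integral homology of $Y$ consists of finite $p$-groups, while the homotopy groups of the fibre of $B\to B_{(p)}$ are torsion groups with no $p$-torsion.
By obstruction theory, $f$ lifts to $B$.
A trivialising cover for the resulting fibration also trivialises its fibrewise localisation, so it has at least $2p/(n+2)$ members.
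If $X$ is exceptional, choose a rational class of positive degree on $B$ with non-zero $N$-th power, and restrict the universal fibration to a finite subcomplex on which this power is non-zero.

Finally, (iii) is the last assertion of Theorem \ref{thm:family}(ii), since $\pi_d(B_{(p)})\cong\pi_{d-1}(\aut_1X)\otimes\Z_{(p)}$.
\end{proof}

\begin{example}
Let $X$ be a simply connected closed $4$-manifold with $b\geq2$.
Here $n=4$ and $r=3$, and the rational Hurewicz map vanishes above degree two.
The class $\iota$ is a lift of a quadratic relation in the cohomology ring.
For almost all $p$, the category of $(\Baut_1X)_{(p)}$ is at least $p/3-1$, and $\pi_{2p-4}(\aut_1X)$ contains an element of order $p$.
\end{example}

\subsection{Fibres with fundamental group}
Some hypothesis is needed when the fibre is not simply connected.
If $X$ is aspherical and $\pi_1(X)$ has trivial centre, then $\aut_1X$ is contractible \cite{gottlieb}.
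On the other hand, a single spherical homology class of suitable degree is enough to make the category infinite.

\begin{theorem}
\label{thm:pi1}
Let $X$ be a connected finite complex of dimension $n$ with $H_n(X;\Z)\neq0$, for instance a closed orientable smooth $n$-manifold.
Suppose that the Hurewicz map $\pi_r(X)\to H_r(X;\Q)$ is non-zero for some $r$ with $3\leq r\leq n-1$.
Then $\cat\Baut_1X=\cat\Baut X=\infty$.
\end{theorem}
\begin{proof}
Choose a non-zero integral cellular $n$-cycle, and an $n$-cell that occurs in it with non-zero coefficient.
Let $X'$ be the complement of this cell.
It is connected, so we may take the attaching map to be based.
For almost all $p$, the class $\omega\in H^n(X)$ is non-zero on the chosen cycle.

By cellular approximation, there is a map $s\colon S^r\to X'$ whose Hurewicz image has infinite order in $H_r(X;\Z)$.
For almost all $p$, some $c\in H^r(X)$ is non-zero on $s$.
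Taking $b=0$ and $\iota=\delta c$, we obtain a test cell for $X$.
By Theorem \ref{thm:family}(i), we have $\cat\Baut_1X\geq p-1$ for arbitrarily large primes $p$.
\end{proof}

\end{document}
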